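\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{war*}{Warning}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\two}{\mathbf 2}
\DeclareMathOperator{\Amal}{Amal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{Elementary amalgamation classes of lattice varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the amalgamation bases of a finitely generated lattice variety form an elementary class if and only if the variety is distributive. The same holds for all varieties generated by lattices of bounded breadth. This includes the pentagon variety, for which the opposite has been asserted. The main step is to show that every lattice in such a variety is a retract of an amalgamation base.
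\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In 1973 Gr\"atzer, J\'onsson and Lakser \cite{GJL} proved that the amalgamation property fails in every nondistributive variety of modular lattices. In 1984 Day and Je\v zek \cite{DJ} showed that only three lattice varieties have it: the trivial lattices, the distributive lattices, and all lattices. In any other variety $\V$ one studies the \emph{amalgamation class} $\Amal(\V)$ of Gr\"atzer and Lakser \cite{GL}. Its members, the \emph{amalgamation bases}, are the algebras over which amalgamation always succeeds. They are plentiful, since every member of $\V$ embeds in one \cite{Yas}.

A basic question is whether being a base is a first-order property. Bergman showed that it is so in finitely generated discriminator varieties \cite{Ber83}. In 1989, using work of Albert and Burris \cite{AB}, he showed that it is not so in any finitely generated nondistributive variety of \emph{modular} lattices \cite{Ber89}. Ouwehand and Rose \cite{OR} found further lattice varieties with a non-elementary amalgamation class. On the other hand, according to Bruyns, Naturman and Rose \cite{BNR}, the class is elementary for the variety generated by the pentagon $N_5$. This left the problem of determining which finitely generated lattice varieties have an elementary amalgamation class; see the accounts of Jipsen and Rose \cite[Ch.~6]{JR92}, \cite{JR16}.

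\textbf{This paper solves that problem.} Finite generation turns out to be more than we need. Call a lattice variety \emph{narrow} if some finite Boolean lattice embeds in none of its subdirectly irreducible members. Finitely generated varieties are narrow, and so are varieties generated by lattices of bounded height, width or breadth.

\begin{thm*}[\ref{main}]
A narrow lattice variety has an elementary amalgamation class iff it is distributive. In the nondistributive case the class is not even closed under ultrapowers.
\end{thm*}

In particular, the result of \cite{BNR} quoted above is incorrect. Because of this conflict with the literature, we also treat the pentagon separately, by an explicit construction.

\subsection*{Contributions and structure of the paper}
Section~\ref{sec:det} isolates a weak form of the congruence extension property, which we call \emph{having enough detachable algebras}. Narrow lattice varieties have it. Under this hypothesis every congruence of a base extends to every extension of the base, which gives a way to recognise non-bases.

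Section~\ref{sec:slice} gives a way to construct bases. Existentially closed algebras are bases, but passing to an existential closure destroys most quotients of the original algebra. We take the closure in a slice category $\V/P$ instead, and show that the result is still a base of $\V$ itself.

\begin{thm*}[\ref{retract}]
If a variety has enough detachable algebras, then each of its members is a retract of an amalgamation base.
\end{thm*}

Section~\ref{sec:fg} applies this to varieties of arbitrary algebras with finitely many subdirectly irreducible members, all finite. It yields a criterion in which amalgamation no longer appears.

\begin{thm*}[\ref{criterion}]
Suppose that such a variety has enough detachable algebras. Then its amalgamation class is elementary iff each of its subdirectly irreducible absolute retracts is locally testable, in the sense of Definition~\ref{testable}.
\end{thm*}

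Section~\ref{sec:lat} proves the main theorem and depends only on Sections~\ref{sec:det} and~\ref{sec:slice}. Appendix~\ref{sec:pent} exhibits a sequence of bases of the pentagon variety, together with two extensions of their ultraproduct that have no amalgam.

\subsection*{Comments and further directions}
Several ingredients are due to earlier authors. The link between bases and the extension of homomorphisms comes from Bergman \cite{Ber85}, J\'onsson \cite{Jon90}, and Jipsen and Rose \cite{JR89}; see Remark~\ref{credit}. The use of a two-element quotient that appears only in an ultraproduct goes back to \cite{Ber89,OR}. What we add is the supply of bases given by Theorem~\ref{retract}, which allows this idea to work in every narrow variety.

Our methods do not reach the variety of all modular lattices. We explain the obstacle in Remark~\ref{limits}.

\begin{war*}
Signatures are finite and algebras are nonempty. Lattices are taken in the signature $\{\wedge,\vee\}$, without bounds. Once a variety $\V$ is fixed, \emph{extension} always means extension belonging to $\V$. We write $\two=\{0,1\}$ for the two-element lattice and $\N=\{1,2,\dots\}$. Standard facts of universal algebra can be found in \cite{BS}.
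\end{war*}

\section{From amalgamation to the extension of congruences}\label{sec:det}

We first recall the definition of a base and introduce detachable algebras. We then show that narrow lattice varieties have enough of them (Proposition~\ref{narrowdet}).

\subsection{Bases and detachable algebras}

\begin{defn}[Amalgamation bases]
Let $\V$ be a variety and let $B,C$ be extensions of $A\in\V$. An \emph{amalgam} of $B$ and $C$ over $A$ is an algebra $D\in\V$ with embeddings $B\to D$ and $C\to D$ that agree on $A$. We call $A$ a \emph{base} if any two of its extensions have an amalgam, and we write $\Amal(\V)$ for the class of bases. The variety has the \emph{amalgamation property} if $\Amal(\V)=\V$.
\end{defn}

\begin{lem}[One pair at a time]\label{onepair}
Let $A\in\V$. Suppose that for all extensions $B,C$ of $A$ and all $b\ne b'$ in $B$ there are $T\in\V$ and homomorphisms $g:B\to T$ and $h:C\to T$ with $g|_A=h|_A$ and $g(b)\neq g(b')$. Then $A$ is a base.
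\end{lem}
\begin{proof}
Choose such data for every pair of distinct elements of $B$ and, exchanging the roles of $B$ and $C$, for every pair of distinct elements of $C$. The product of all the algebras $T$ is an amalgam.
\end{proof}

\begin{defn}[Detachable algebras]
An algebra $S\in\V$ is \emph{detachable} if, for every $A\in\V$ and every extension $D$ of $A\times S$, the kernel of the projection $A\times S\to S$ is the restriction of a congruence of $D$. We say that $\V$ has \emph{enough detachable algebras} if each subdirectly irreducible member of $\V$ embeds in a detachable one.
\end{defn}

When this holds, Birkhoff's subdirect representation theorem shows that every congruence of a member of $\V$ is an intersection of kernels of homomorphisms into detachable algebras.

\begin{exa}\label{cep}
In a variety with the congruence extension property, every algebra is detachable.
\end{exa}

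The \emph{graph} of a homomorphism $f:A\to S$ is the embedding
\[ \gamma_f:A\to A\times S,\qquad a\mapsto (a,f(a)). \]

\begin{lem}[Amalgamating with a graph]\label{graph}
Let $S$ be detachable, let $f:A\to S$ be a homomorphism, and let $C$ be an extension of $A$. Regard $A\times S$ as an extension of $A$ through $\gamma_f$. If $A\times S$ and $C$ have an amalgam over $A$, then $f$ extends to a homomorphism from $C$ into some extension $T$ of $S$.
\end{lem}
\begin{proof}
Let $D$ be an amalgam, and let $\Theta$ be a congruence of $D$ restricting to the kernel of $A\times S\to S$. Then $T=D/\Theta$ is an extension of $S$, and $D\to T$ extends the projection. The composite $C\to D\to T$ therefore sends each $a\in A$ to $f(a)$.
\end{proof}

\begin{prop}[Congruences of bases extend]\label{extensile}
Suppose that $\V$ has enough detachable algebras. If $A$ is a base and $C$ is an extension of $A$, then every congruence of $A$ is the restriction of a congruence of $C$.
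\end{prop}
\begin{proof}
Write the congruence as $\bigcap_i\ker f_i$, where $f_i:A\to S_i$ and each $S_i$ is detachable. By Lemma~\ref{graph}, $f_i$ extends to some $h_i:C\to T_i$. The congruence $\bigcap_i\ker h_i$ has the required restriction.
\end{proof}

\subsection{Narrow lattice varieties}

\begin{defn}[Rank and narrowness]
The \emph{rank} $\rk L$ of a lattice $L$ is the supremum of the integers $n\geq0$ such that $\two^n$ embeds in $L$. A lattice variety is \emph{narrow} if there is a finite bound on the ranks of its subdirectly irreducible members.
\end{defn}

\begin{exa}[Bounded breadth]
A lattice has \emph{breadth} at most $d\geq1$ if the join of any $d+1$ elements is already the join of $d$ of them. This is a positive universal sentence, so it passes to ultraproducts, sublattices and quotients. It fails in $\two^{d+1}$. By J\'onsson's lemma \cite{Jon67}, every subdirectly irreducible member of the variety generated by a class $\mathcal K$ of lattices is a quotient of a sublattice of an ultraproduct of members of $\mathcal K$. Hence a class of bounded breadth generates a narrow variety. This covers classes of bounded height or width, and in particular any single finite lattice.
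\end{exa}

We shall use the elementary fact that every congruence of a product $A\times S$ of lattices has the form $\alpha\times\beta$, for congruences $\alpha$ of $A$ and $\beta$ of $S$.

\begin{prop}\label{narrowdet}
A narrow lattice variety has enough detachable algebras.
\end{prop}
\begin{proof}
Let $S_0$ be subdirectly irreducible. Among the subdirectly irreducible extensions of $S_0$, choose one of greatest rank and call it $S$. We show that $S$ is detachable. Fix $u\neq v$ in $S$ that are identified by every nonzero congruence of $S$.

Let $D$ be an extension of $A\times S$, and fix $a\in A$. Choose a congruence $\Theta$ of $D$ that is maximal among those not identifying $(a,u)$ and $(a,v)$. Then $T=D/\Theta$ is subdirectly irreducible. Write the restriction of $\Theta$ to $A\times S$ as $\alpha\times\beta$. Since $(u,v)\notin\beta$, the congruence $\beta$ is zero. Thus $(A/\alpha)\times S$ embeds in $T$.

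Singletons are sublattices, so $S$, and with it $S_0$, embeds in $T$. Hence $\rk T\le\rk S$. If $A/\alpha$ were nontrivial, then $\two\times S$ would embed in $T$, giving $\rk T>\rk S$. So $\alpha$ is the total congruence, and $\alpha\times\beta$ is the kernel of the projection onto $S$.
\end{proof}

\begin{rem}[The residually small case]\label{credit}
For residually small congruence distributive varieties whose members have one-element subalgebras, the conclusion of Proposition~\ref{extensile} and Lemma~\ref{Q} below belong to the theory developed in \cite{Ber85,JR89,Jon90}. The use of graphs and of product congruences comes from there. In Proposition~\ref{narrowdet} an extension of greatest rank takes the place of a maximal essential extension, which need not exist here.
\end{rem}

\section{Existential closure in a slice: every algebra is a retract of a base}\label{sec:slice}

The extension $\gamma_f:A\to A\times S$ retracts onto $A$, so every homomorphism defined on $A$ extends along it. This is why such extensions can be taken into account without losing a prescribed quotient of $A$.

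\subsection{Algebras over a fixed algebra}

\begin{defn}[Existential closure over $P$]
Fix $P\in\V$. An \emph{algebra over $P$} is an algebra $A\in\V$ with a homomorphism $p:A\to P$. An \emph{extension over $P$} of $(A,p)$ is an extension $B$ of $A$ with a homomorphism $B\to P$ extending $p$. We call $(A,p)$ \emph{existentially closed over $P$} if every existential sentence with parameters in $A$ that holds in some extension over $P$ already holds in $A$. These sentences are in the language of $\V$ and do not mention $p$.
\end{defn}

\begin{lem}\label{closure}
Every algebra over $P$ has an extension over $P$ that is existentially closed over $P$.
\end{lem}
\begin{proof}
The union of a chain of extensions over $P$ is an algebra over $P$, so the usual construction applies. Well-order the existential sentences with parameters in $A$. Treat them in turn, passing to an extension over $P$ that satisfies the current sentence whenever there is one, and taking unions at limit stages. In the resulting algebra $A'$, each of these sentences that holds in an extension of $A'$ over $P$ is already true. The union of $A\le A'\le A''\le\cdots$ is as required.
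\end{proof}

\subsection{The retraction theorem}

\begin{prop}\label{ecbase}
Suppose that $\V$ has enough detachable algebras. If $(A,p)$ is existentially closed over $P$, then $A\in\Amal(\V)$.
\end{prop}
\begin{proof}
We verify the hypothesis of Lemma~\ref{onepair}. Let $B,C$ be arbitrary extensions of $A$, not necessarily over $P$, and let $b\ne b'$ in $B$. Choose $g:B\to S$ with $S$ detachable and $g(b)\neq g(b')$. Put $f=g|_A$.

Identify $A$ with its image under $\gamma_f$. The map $(a,x)\mapsto p(a)$ makes $A\times S$ an extension of $A$ over $P$. Hence every existential sentence with parameters in $A$ that holds in $A\times S$ holds in $A$, and therefore in $C$.

Consider the identities of $\V$ together with the quantifier-free diagrams of $A\times S$ and of $C$, where the two diagrams share exactly the constants naming elements of $A$. By the previous paragraph, every finite part of this theory can be satisfied in $C$. By compactness the theory has a model, and this is an amalgam of $A\times S$ and $C$ over $A$.

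Lemma~\ref{graph} now gives an extension $T$ of $S$ and a homomorphism $h:C\to T$ with $h|_A=f$. The maps $g:B\to S\le T$ and $h$ are as required.
\end{proof}

\begin{thm}[Retraction theorem]\label{retract}
If $\V$ has enough detachable algebras, then every member of $\V$ is a retract of a member of $\Amal(\V)$. In particular this holds in narrow lattice varieties and in varieties with the congruence extension property.
\end{thm}
\begin{proof}
Given $P\in\V$, apply Lemma~\ref{closure} to $(P,\id)$. We obtain an extension $A$ of $P$ with a retraction $A\to P$, and $A$ is a base by Proposition~\ref{ecbase}. The last sentence follows from Proposition~\ref{narrowdet} and Example~\ref{cep}.
\end{proof}

\begin{rem}[There are no forbidden images]
Finite bases can sometimes be recognised by their quotients. For instance, a finite base of the pentagon variety does not map onto the three-element chain \cite{Jon90}. Theorem~\ref{retract} shows that no restriction of this kind holds for infinite bases. For pseudocomplemented distributive lattices, forbidden images of bases are the subject of a question in \cite{GL}, taken up in \cite{FZ}.
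\end{rem}

\section{Finitely generated varieties and local tests}\label{sec:fg}

Throughout this section $\V$ has enough detachable algebras and, up to isomorphism, finitely many subdirectly irreducible members, all finite. In particular $\V$ is locally finite. Examples are finitely generated lattice varieties, and finitely generated congruence distributive varieties with the congruence extension property. We characterise when $\Amal(\V)$ is elementary (Theorem~\ref{criterion}).

\subsection{Homomorphisms into absolute retracts}

An \emph{absolute retract} is a member of $\V$ that is a retract of each of its extensions. Let $\M$ be a finite set of representatives of the subdirectly irreducible absolute retracts.

As is well known \cite{Tay}, every subdirectly irreducible $S$ embeds in a member of $\M$. Indeed, fix $u\neq v$ identified by all nonzero congruences of $S$, and let $M$ be an extension of greatest size in which $u,v$ retain this property. Factoring any extension of $M$ by a maximal congruence separating $u$ and $v$ gives back $M$. Consequently, homomorphisms into members of $\M$ separate the points of every algebra in $\V$.

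\begin{lem}\label{Q}
An algebra $A\in\V$ is a base iff every homomorphism from $A$ to a member of $\M$ extends to every extension of $A$.
\end{lem}
\begin{proof}
The condition is sufficient by Lemma~\ref{onepair}. Conversely, let $A$ be a base, let $C$ be an extension of $A$, and let $f:A\to M\in\M$. Embed $M$ in a detachable algebra $S$. By Lemma~\ref{graph}, $f$ extends to a map from $C$ into an extension $T$ of $S$. Compose this map with a retraction of $T$ onto $M$.
\end{proof}

\begin{defn}[Local testability]\label{testable}
Let $M\in\M$, $A\in\V$, $\bar a\in A^n$ and $\bar m\in M^n$. The assignment $\bar a\mapsto\bar m$ is \emph{realised} on $A$ if some homomorphism $A\to M$ sends $\bar a$ to $\bar m$. It is \emph{$N$-realised} on $A$ if it is realised on every subalgebra generated by $\bar a$ and at most $N$ further elements. We call $M$ \emph{locally testable} if for each $n$ there is an $N$ such that, for all $A\in\V$, $\bar a\in A^n$ and $\bar m\in M^n$, being $N$-realised implies being realised.
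\end{defn}

\begin{rem}\label{fo}
For fixed $\bar m$ and $N$, being $N$-realised is a first-order property of $\bar a$ in members of $\V$. This is because the free algebra on $n+N$ generators is finite, so the subalgebra generated by an $(n+N)$-tuple is determined by which of finitely many equations the tuple satisfies. Moreover, an assignment that is $N$-realised for every $N$ is realised, by compactness of the space $M^A$.
\end{rem}

\subsection{A criterion for elementarity}

\begin{thm}\label{criterion}
The class $\Amal(\V)$ is elementary iff every $M\in\M$ is locally testable.
\end{thm}
\begin{proof}
Suppose first that some $M\in\M$ is not locally testable. Since $M$ is finite, there are a single tuple $\bar m$ and, for each $N\in\N$, an algebra $P_N$ with a tuple $\bar a_N$ such that $\bar a_N\mapsto\bar m$ is $N$-realised but not realised on $P_N$. By Theorem~\ref{retract}, $P_N$ is a retract of a base $A_N$. The assignment is still not realised on $A_N$, and composing with the retraction shows that it is $N$-realised there.

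Let $U$ be a nonprincipal ultrafilter on $\N$. Put $A=\prod_N A_N/U$, and let $\bar a$ be the tuple represented by $(\bar a_N)$. By Remark~\ref{fo} there is $f:A\to M$ with $f(\bar a)=\bar m$. We find an extension of $A$ to which $f$ does not extend.

Let $Y_N$ be the set of pairs $(M',h(\bar a_N))$ with $M'\in\M$ and $h:A_N\to M'$. There are finitely many possible such sets, so $Y_N$ equals a fixed set $Y$ for $U$-almost all $N$. Put
\[ G=\prod_{(M',\bar y)\in Y}M',\qquad C_N=\prod_{M'\in\M}\ \prod_{h:A_N\to M'}M', \]
so that $C_N$ is an extension of $A_N$. Let $\bar g$ be the tuple in $G$ whose component at $(M',\bar y)$ is $\bar y$. Whenever $Y_N=Y$ we have homomorphisms
\[ A_N\to G,\quad \bar a_N\mapsto\bar g,\qquad\text{and}\qquad G\to C_N,\quad \bar g\mapsto\bar a_N. \]
For the first, choose one $h$ for each member of $Y$. The second has as its $h$-component the projection indexed by $(M',h(\bar a_N))$. The first map shows that $\bar g\mapsto\bar m$ is not realised on $G$. The maps of the second kind induce a homomorphism from $G$ to $C=\prod_N C_N/U$ sending $\bar g$ to $\bar a$. Hence $f$ does not extend to $C$. By Lemma~\ref{Q}, $A$ is not a base, and so $\Amal(\V)$ is not elementary.

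Conversely, suppose that all members of $\M$ are locally testable. A class closed under isomorphisms is elementary iff it is closed under ultraproducts and its complement is closed under ultrapowers \cite[\S6.1]{CK}. If an ultrapower of $A$ is a base, then so is $A$, as one sees by amalgamating the corresponding ultrapowers of two given extensions. It remains to show that an ultraproduct $A=\prod_i A_i/U$ of bases is a base. Local testability, Remark~\ref{fo} and \L o\'s's theorem give the following.
\begin{itemize}
\item[$(*)$] If $g:A\to M'\in\M$ and $\bar x$ is a finite tuple in $A$ represented by $(\bar x_i)$, then $\bar x_i\mapsto g(\bar x)$ is realised on $A_i$ for almost all $i$.
\end{itemize}

Let $C$ be an extension of $A$ and let $f:A\to M\in\M$. By Lemma~\ref{Q} and compactness of $M^C$, it suffices to extend $f|_{A\cap C_0}$ to $C_0$ for each finite subalgebra $C_0$ of $C$ that meets $A$. Let $\bar a$ enumerate $A\cap C_0$. Write down the operation tables of $C_0$ and existentially quantify the elements outside $A$. This gives a primitive positive formula $\pi$ with $C\models\pi(\bar a)$, and we must prove that $M\models\pi(f(\bar a))$.

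Call a homomorphism $h:A_i\to M'\in\M$ \emph{good} if $M'\models\pi(h(\bar a_i))$. We claim that good homomorphisms separate the points of $A_i$ for almost all $i$. Otherwise, for almost all $i$ choose $c_i\ne d_i$ not separated by any good homomorphism. These represent distinct elements $c,d\in A$, which are separated by some $g:C\to M'\in\M$. Since $M'\models\pi(g(\bar a))$, applying $(*)$ to $g|_A$ and the tuple $(\bar a,c,d)$ gives a contradiction.

For almost all $i$, the good homomorphisms therefore embed $A_i$ in a product $B_i$ that satisfies $\pi(\bar a_i)$. By $(*)$, for some such $i$ there is $f_i:A_i\to M$ with $f_i(\bar a_i)=f(\bar a)$. As $A_i$ is a base, $f_i$ extends to $B_i$. Hence $M\models\pi(f(\bar a))$.
\end{proof}

\begin{cor}\label{dpc}
If $\Amal(\V)$ is elementary, then principal congruences are first-order definable in $\V$.
\end{cor}
\begin{proof}
The pair $(c,d)$ lies outside the congruence generated by $(a,b)$ iff some assignment $(a,b,c,d)\mapsto(m,m,m',m'')$ with $m'\neq m''$, into some $M\in\M$, is realised. There are finitely many such assignments, so Theorem~\ref{criterion} and Remark~\ref{fo} apply.
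\end{proof}

\begin{rem}[A comparison with earlier work]
Albert and Burris \cite{AB} characterise elementarity, for locally finite universal classes, by bounds on obstructions to amalgamation. Theorem~\ref{criterion} has stronger hypotheses, but its condition concerns only homomorphisms into finitely many finite algebras. McKenzie \cite{McK} proved that no nondistributive lattice variety has definable principal congruences. Together with Corollary~\ref{dpc}, this already gives non-elementarity for all finitely generated nondistributive lattice varieties. The lattices $W_n$ of the next section are in the spirit of his result, but we shall not need to quote it.
\end{rem}

\section{Amalgamation classes of narrow lattice varieties}\label{sec:lat}

We construct finite lattices $W_n$ in which collapsing one interval forces the collapse of another. Inside $W_n$ this requires more and more witnesses as $n$ grows (Lemma~\ref{limit}), while in an image of bounded rank boundedly many suffice (Lemma~\ref{short}). Theorem~\ref{retract} transfers both facts to a base.

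\subsection{Wedges of pentagons and diamonds}

Let $K$ be one of the following lattices, with distinguished elements $s,t,c,e$.
\begin{itemize}
\item The pentagon $N_5=\{0,s,t,c,1\}$, where $0<s<t<1$ and $c$ is a complement of both $s$ and $t$. Here we put $e=s$.
\item The diamond $M_3=\{0,t,c,e,1\}$, with atoms $t,c,e$. Here we put $s=0$.
\end{itemize}
In both cases the elements comparable with $t$ form a chain $Z=\{0,s,t,1\}$, and
\begin{equation}\label{poly}
((t\wedge c)\vee e)\wedge t=s,\qquad ((1\wedge c)\vee e)\wedge t=t.
\end{equation}

\begin{defn}[Wedges]
For $n\in\N$ let
\[ W_n=\{x\in K^n : \text{for all } i\neq j,\ x_i\le t\text{ or }x_j\ge t\}. \]
Write $s_n,t_n,1_n\in W_n$ for the constant tuples with values $s,t,1$. For $i\le n$ and $k\in K$, let $\iota_i(k)\in W_n$ be the tuple with $k$ in position $i$ and $t$ elsewhere.
\end{defn}

For each pair $i\ne j$, the defining condition describes the union of an ideal and a filter of $K^n$, and such a union is a sublattice. Hence $W_n$ is a sublattice of $K^n$. Each $\iota_i:K\to W_n$ is an embedding, with $\iota_i(t)=t_n$, and $\bigwedge_i\iota_i(s)=s_n$. By definition, \emph{an element of $W_n$ has at most one coordinate outside $Z$}.

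\begin{lem}[A quotient that appears in the limit]\label{limit}
For each $n\in\N$, let $A_n$ be a lattice containing $W_n$ as a retract. Let $U$ be a nonprincipal ultrafilter on $\N$, and let $\sigma,\tau,\upsilon$ be the elements of $A^*=\prod_nA_n/U$ represented by $(s_n)$, $(t_n)$, $(1_n)$. Then there is a homomorphism $\chi:A^*\to\two$ with $\chi(\sigma)=0$ and $\chi(\tau)=\chi(\upsilon)=1$.
\end{lem}
\begin{proof}
By compactness of $\two^{A^*}$, it suffices to define $\chi$ on each finitely generated sublattice $F$ containing $\sigma,\tau,\upsilon$. Let the generators of $F$ be represented by $(x^1_n),\dots,(x^m_n)$, and let $r_n:A_n\to W_n$ be retractions. For $n>m$ there is a position $i_n\le n$ at which all of $r_n(x^1_n),\dots,r_n(x^m_n)$ have their coordinate in $Z$.

The homomorphisms $A_n\to K$, $x\mapsto r_n(x)_{i_n}$, induce a homomorphism $g$ from $A^*$ to $K^{\N}/U\cong K$. It maps $F$ into $Z$ and sends $\sigma,\tau,\upsilon$ to $s,t,1$. Compose $g|_F$ with the homomorphism from the chain $Z$ to $\two$ that takes the value $1$ exactly on $\{t,1\}$.
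\end{proof}

For $d\ge1$, let $\varphi_d(u,v,w)$ be the primitive positive formula asserting that there exist $y_1,z_1,\dots,y_d,z_d$ with
\[ \bigwedge_{k=1}^d\big(((v\wedge y_k)\vee z_k)\wedge v\big)=u
\qquad\text{and}\qquad
\bigwedge_{k=1}^d\big(((w\wedge y_k)\vee z_k)\wedge v\big)=v. \]
If $\varphi_d(u,v,w)$ holds in a lattice, then every congruence identifying $v$ and $w$ identifies the two left-hand sides, and hence identifies $u$ and $v$.

\begin{lem}[Few witnesses in bounded rank]\label{short}
If $f:W_n\to S$ is a homomorphism and $\rk S\le d$, then $S\models\varphi_d(f(s_n),f(t_n),f(1_n))$.
\end{lem}
\begin{proof}
Let $J=\{i\le n: f(\iota_i(s))\neq f(t_n)\}$. The set $\{s,t\}^n$ is a Boolean sublattice of $W_n$ with top $t_n$ and coatoms $\iota_i(s)$. Its image under $f$ is therefore isomorphic to $\two^{|J|}$, so $|J|\le d$. Choose positions $i_1,\dots,i_d$, with repetitions allowed, that include all members of $J$. Put $y_k=f(\iota_{i_k}(c))$ and $z_k=f(\iota_{i_k}(e))$.

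Computing coordinatewise with \eqref{poly}, we find for every $i$ that
\[ ((t_n\wedge\iota_i(c))\vee\iota_i(e))\wedge t_n=\iota_i(s),\qquad
((1_n\wedge\iota_i(c))\vee\iota_i(e))\wedge t_n=t_n. \]
The second of these gives the second equation of $\varphi_d$. For the first equation, note that $f(\iota_i(s))=f(t_n)$ when $i\notin J$, so that
\[ \bigwedge_{k=1}^d f(\iota_{i_k}(s))=\bigwedge_{i=1}^n f(\iota_i(s))=f(s_n).\qedhere \]
\end{proof}

\subsection{The classification}

\begin{thm}[Elementary amalgamation classes]\label{main}
Let $\V$ be a narrow lattice variety, for instance a finitely generated one. The following are equivalent.
\begin{enumerate}
\item Every lattice in $\V$ is distributive.
\item $\V$ has the amalgamation property.
\item $\Amal(\V)$ is an elementary class.
\item $\Amal(\V)$ is closed under ultrapowers.
\end{enumerate}
\end{thm}
\begin{proof}
The trivial variety and the variety of distributive lattices are well known to have the amalgamation property (see \cite{GJL}), so (1) implies (2). Clearly (2) implies (3), and (3) implies (4).

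Suppose that (1) fails. Then $\V$ contains some $K\in\{N_5,M_3\}$, and hence contains the corresponding wedges $W_n$. Each $W_n$ is a retract of $P=\prod_nW_n$: embed it by keeping the other coordinates fixed. By Theorem~\ref{retract}, $P$ is a retract of a base $A$. We may thus regard every $W_n$ as a retract of $A$.

Let $U$ be a nonprincipal ultrafilter on $\N$. We show that $A^*=A^{\N}/U$ is not a base. Apply Lemma~\ref{limit} with $A_n=A$ to obtain $\sigma,\tau,\upsilon$ and $\chi$. The congruence $\ker\chi$ identifies $\tau$ and $\upsilon$, but does not identify $\sigma$ and $\tau$.

Let $d\geq 1$ bound the ranks of the subdirectly irreducible members of $\V$, and embed $A$ in a product $C$ of such lattices. Primitive positive formulas are preserved by products, so Lemma~\ref{short} gives $C\models\varphi_d(s_n,t_n,1_n)$ for every $n$. Hence the extension $C^*=C^{\N}/U$ of $A^*$ satisfies $\varphi_d(\sigma,\tau,\upsilon)$. Every congruence of $C^*$ that identifies $\tau$ and $\upsilon$ therefore identifies $\sigma$ and $\tau$.

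It follows that $\ker\chi$ is not the restriction of a congruence of $C^*$. By Propositions~\ref{narrowdet} and~\ref{extensile}, $A^*$ is not a base, and (4) fails.
\end{proof}

\begin{rem}[Elementary equivalence]
A lattice is elementarily equivalent to its ultrapowers. Thus every nondistributive narrow variety contains a base and a non-base that satisfy the same first-order sentences.
\end{rem}

\begin{rem}[What about the remaining varieties?]\label{limits}
Some hypothesis on $\V$ is needed, because the variety of all lattices has the amalgamation property. We used narrowness twice: to find detachable lattices, and to bound the number of witnesses through Lemma~\ref{short}. Neither argument applies to the variety of modular lattices, which has simple members of every positive finite rank. We do not know whether the three varieties of Day and Je\v zek are the only lattice varieties with an elementary amalgamation class.
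\end{rem}

\appendix

\section{A direct proof for the pentagon}\label{sec:pent}

Here we work in the variety $\mathcal N$ generated by $N_5=\{0,s,t,c,1\}$, and show directly that $\Amal(\mathcal N)$ is not closed under ultraproducts. Of the results above we use only Lemmas~\ref{onepair} and~\ref{limit}.

Recall that the subdirectly irreducible members of $\mathcal N$ are $\two$ and $N_5$, so homomorphisms into $N_5$ separate the points of every member of $\mathcal N$. Every nonzero congruence of $N_5$ identifies $s$ and $t$, and $N_5$ has no nontrivial automorphism. Hence an endomorphism of $N_5$ that separates $s$ and $t$ is the identity.

\subsection{Explicit bases}

For a finite $P\in\mathcal N$, put $I=\Hom(P,N_5)\times\N$ and
\[ A(P)=\{(p,x)\in P\times N_5^{I} : x_{(f,k)}=f(p)\text{ for all but finitely many }(f,k)\in I\}. \]
This is a sublattice of $P\times N_5^I$. Let $\rho:A(P)\to P$ and $\pi_i:A(P)\to N_5$, for $i\in I$, be the projections. The embedding $p\mapsto(p,(f(p))_{(f,k)})$ makes $P$ a retract of $A(P)$. For each finite $F\subseteq I$, the coordinates in $F$ split off as a direct factor $N_5^F$ of $A(P)$.

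\begin{prop}\label{explicit}
The lattice $A=A(P)$ is a base of $\mathcal N$.
\end{prop}
\begin{proof}
By Lemma~\ref{onepair}, it suffices to extend every homomorphism $g:A\to N_5$ to a given extension $C$ of $A$.

First let $g=\pi_i$. Write $A=A'\times N_5$, with $\pi_i$ the second projection, and fix $a\in A'$. Choose $h:C\to N_5$ separating $(a,s)$ and $(a,t)$. The kernel of $h|_A$ is a product congruence $\alpha\times\beta$, and $\beta$ is zero. So $(A'/\alpha)\times N_5$ embeds in $N_5$, which forces $\alpha$ to be total. Thus $h|_A$ is $\pi_i$ followed by an endomorphism of $N_5$ separating $s$ and $t$, that is, $h|_A=\pi_i$.

Next let $g=f\rho$, where $f:P\to N_5$. Extend each $\pi_{(f,k)}$ to $h_k:C\to N_5$. The pointwise limit of the $h_k$ along a nonprincipal ultrafilter on $\N$ is a homomorphism. It extends $f\rho$ by the definition of $A$.

Finally let $g$ be arbitrary. Call $i\in I$ \emph{active} if $g$ separates two elements that differ only in coordinate $i$. Distinct active indices contribute distinct nontrivial direct factors to $g(A)$, so the set $F$ of active indices has at most two elements. Two elements with the same image in $P\times N_5^F$ differ in finitely many coordinates, all inactive, and are therefore identified by $g$. Hence $g$ factors through the surjection $A\to P\times N_5^F$, and $g(A)$ is a product of quotients of these factors.

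If at most one of these quotients is nontrivial, then $g$ factors through $\rho$ or through some $\pi_i$, and it extends by the first two cases. Otherwise $g(A)\cong\two\times\two$, since $|g(A)|\le5$, and each of the two components $A\to\two$ factors through $\rho$ or some $\pi_i$. As $\two$ is a retract of $N_5$, both components extend to maps $C\to\two$. Together they extend $g$.
\end{proof}

\subsection{Two extensions with no amalgam}

\begin{thm}
Let $W_n$ be the wedges of $N_5$, and let $U$ be a nonprincipal ultrafilter on $\N$. Each $A_n=A(W_n)$ is a base of $\mathcal N$, but $A^*=\prod_nA_n/U$ is not.
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{explicit}. Take $\sigma<\tau$ and $\chi:A^*\to\{0,1\}\le N_5$ from Lemma~\ref{limit}. The graph of $\chi$ embeds $A^*$ in $B=A^*\times N_5$. In $B$, the interval between the images $(\sigma,0)$ and $(\tau,1)$ of $\sigma$ and $\tau$ contains the pentagon $\{\sigma\}\times N_5$.

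For the second extension, embed $A_n$ in $C_n=N_5^{\Hom(A_n,N_5)}$. Consider any $h:A_n\to N_5$. For each $i\le n$, either $h(\iota_i(s))=h(t_n)$ or $h\iota_i$ is the identity. Since $s_n=\bigwedge_i\iota_i(s)$, either $h(s_n)=h(t_n)$ or $(h(s_n),h(t_n))=(s,t)$. Define $y_n\in C_n$ to have $h$-coordinate $h(s_n)$ in the first case and $c$ in the second. Then $t_n\wedge y_n\le s_n$ and $t_n\le s_n\vee y_n$. So the extension $C=\prod_nC_n/U$ of $A^*$ contains an element $y$ with
\[ \sigma\wedge y=\tau\wedge y,\qquad\sigma\vee y=\tau\vee y. \]

Let $D\in\mathcal N$ be any extension of $C$. If $h:D\to N_5$ separates $\sigma$ and $\tau$, then $h(\sigma),h(\tau),h(y)$ generate a pentagon, so $h(\sigma)=s$ and $h(\tau)=t$. Every homomorphism $D\to N_5$ thus takes at most two values on the interval $[\sigma,\tau]$ of $D$. This interval is therefore distributive, and $B$ does not embed in $D$ over $A^*$.
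\end{proof}

\end{document}
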